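\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}[section]

\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cont}{\mathfrak{c}}

\title{On homogeneous $\sigma$-countably tight compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz and van Mill showed that an infinite homogeneous compactum has size
$\cont$ when it is covered by finitely many countably tight subspaces, or by
countably many dense ones. We give a short proof that counts the points of a
single $G_\delta$-set. It applies to {\em every} countable cover by countably
tight subspaces, and so it also proves their conjecture.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{JvM} I. Juh\'asz and J. van Mill extended de la Vega's theorem
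\cite{dlV} on the size of countably tight (CT) homogeneous compacta. They
proved that a compactum $X$ satisfies $|X| \le \cont$ in two cases: when
$X^\omega$ is homogeneous and $X$ has a countable cover by {\em dense} CT
subspaces, and when $X$ is homogeneous and has a {\em finite} cover by CT
subspaces \cite[Theorems 4.1 and 4.2]{JvM}. They conjectured the same bound
for all homogeneous compacta that are $\sigma$-CT, that is, covered by
countably many CT subspaces. The following theorem includes both results and
the conjecture.

\begin{theorem}\label{tm:main}
If $X$ is a $\sigma$-CT compactum and $X^\omega$ is homogeneous, then
$|X| \le \cont$. In particular, every infinite homogeneous $\sigma$-CT
compactum has cardinality $\cont$.
\end{theorem}

The argument of \cite{JvM} has four steps. It finds a point of countable
$\pi$-character, then a non-empty $G_\delta$-set that is {\em subseparable},
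i.e.\ lies in the closure of a countable set. Next a ``two cover'' theorem
bounds the weight of the whole space, and finally the inequality
$|X| \le w(X)^{\pi\chi(X)}$ of \cite{vM} is applied. The shortest later proof
that we know of, by Bella and Spadaro \cite{BS}, quotes the first two steps and
replaces the third by an elementary submodel argument about $G_\delta$-covers.
The generalizations of Carlson \cite{C1, C2} and of Bella and Carlson \cite{BC}
also go through a theorem on $G_\delta$-covers. In all of these proofs the
covering step needs the CT subspaces to be dense.

Our proof omits that step. We observe that the subseparable $G_\delta$-set $H$
can be chosen to contain a point that has countable $\pi$-character in
{\em every} closed $G_\delta$-set containing it. Homogeneity then gives
$|H| \le \cont$ by a direct count, and this is enough to bound $|X|$. We also
prove the first two steps, in shortened form, so no result of \cite{JvM} is
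assumed.

Compacta are non-empty and Hausdorff, and maps are continuous. Apart from
elementary facts, we use three classical theorems about a compactum $K$ and an
infinite cardinal $\kappa$. The first two are used in \cite{JvM} as well.

\begin{enumerate}
\item[(\v S)] If $\pi\chi(x,K) > \omega$ for all $x \in K$, then $K$ maps onto
$[0,1]^{\omega_1}$ (\v Sapirovskii, see \cite[3.18]{J}).

\item[(\v CP)] If $\chi(x,K) \ge \kappa$ for all $x \in K$, then
$|K| \ge 2^\kappa$ (\v Cech and Pospi\v sil, see \cite[3.12.11]{E}).

\item[(A)] If $\chi(x,K) \le \kappa$ for all $x \in K$, then
$|K| \le 2^\kappa$ (Arhangel'skii, see \cite[3.1.29]{E}).
\end{enumerate}

\section{Stable points exist in $\sigma$-CT compacta}

Homogeneity plays no role in this section. We begin with a direct proof of the
part of \cite[Lemma 2.4]{JvM} that we need; see also \cite{T} for earlier sum
theorems on tightness and $\pi$-character.

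\begin{lemma}\label{lm:pi}
Every $\sigma$-CT compactum $X$ has a point of countable $\pi$-character.
\end{lemma}

\begin{proof}
Put $P = (\omega_1+1)^\omega$ and call a closed subset of $X$ {\em large} if it
maps onto $P$. If the lemma fails, then $X$ has a large subset by (\v S),
because $P$ embeds in $[0,1]^{\omega_1}$. We show that if $K$ is large and
$A \subset K$ is CT, then $K \setminus A$ has a large subset. Removing the
members of a countable CT cover one at a time, we then get a decreasing
sequence of large sets with empty intersection, which contradicts compactness.

Let $f$ map $K$ onto $P$. Replacing $K$ by a minimal closed set that $f$ maps
onto $P$, and $A$ by its trace on this set, we may assume that every subset of
$K$ with dense image is dense in $K$. It suffices to find a copy $Q$ of $P$ in
$P \setminus f[A]$, since $f^{-1}[Q]$ is then large and misses $A$.

If $f[A]$ is not dense in $P$, we obtain $Q$ by fixing finitely many
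coordinates. If $f[A]$ is dense, let $Q = \{z \in P : z(0) = \omega_1\}$. As
$Q$ is nowhere dense, $B = A \setminus f^{-1}[Q]$ has dense image and so is
dense in $K$. Hence each $a \in A$ is in the closure of a countable set
$C \subset B$. There is $\alpha < \omega_1$ with $f(c)(0) \le \alpha$ for all
$c \in C$, so $f(a)(0) \le \alpha$ and $f(a) \notin Q$.
\end{proof}

As in \cite{JvM}, $\G(X)$ stands for the family of non-empty closed
$G_\delta$-sets of a compactum $X$. It is closed under intersections of
countable chains, and every $G_\delta$-set of $X$ is a union of members of
$\G(X)$. If $G \in \G(X)$, then $\G(G)$ consists of the members of $\G(X)$
included in $G$.

A family of non-empty sets is a {\em $\pi$-network at $x$} if every
neighbourhood of $x$ includes one of its members. For $G \in \G(X)$ we put
$$\Pi(G) = \{x \in G : \text{some countable } \N \subset \G(G)
\text{ is a $\pi$-network at } x\}.$$
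These sets have the following properties.

\begin{enumerate}[(a)]
\item If $G' \in \G(G)$, then $\Pi(G') \subset \Pi(G)$.

\item If $C \subset \Pi(G)$ is countable, then $\overline{C} \subset \Pi(G)$.

\item If $X$ is $\sigma$-CT, then $\Pi(G) \ne \emptyset$.
\end{enumerate}

Here (a) is immediate, and for (b) we take the union of the $\pi$-networks at
the points of $C$. For (c) we apply Lemma \ref{lm:pi} to $G$ and shrink each
member of the resulting local $\pi$-base to a member of $\G(G)$.

Call a point $p \in X$ {\em stable} if $p \in \Pi(G)$ whenever
$p \in G \in \G(X)$.

\begin{theorem}\label{tm:stable}
If $X$ is a $\sigma$-CT compactum, then some subseparable $H \in \G(X)$
contains a stable point of $X$.
\end{theorem}

\begin{proof}
Fix a cover $\{A_n : n < \omega\}$ of $X$ by CT subspaces. For $G \in \G(X)$
let
$$I(G) = \{n : A_n \cap G \ne \emptyset\}, \qquad
J(G) = \{n : A_n \cap \Pi(G) \ne \emptyset\}.$$
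When $G$ shrinks, these two sets can only shrink. There is $E \in \G(X)$ such
that both are constant on $\G(E)$. Otherwise, taking intersections at limit
stages, we could build a decreasing $\omega_1$-sequence in $\G(X)$ along which
one of these two countable sets loses an element at every successor stage.
Denote the constant values by $I$ and $J$. By (c) we have
$\emptyset \ne J \subset I$.

\smallskip

{\bf Claim 1.} If $n \in J$, then every $p \in A_n \cap E$ is stable.

\smallskip

Let $p \in G \in \G(X)$. By (a) we may replace $G$ by $G \cap E$, so assume
$G \subset E$. Every $G' \in \G(G)$ contains a point of $A_n \cap \Pi(G')$, and
this point lies in $\Pi(G)$ by (a). Thus $A_n \cap \Pi(G)$ is dense in $G$. As
$A_n$ is CT, $p$ is in the closure of a countable subset of $A_n \cap \Pi(G)$,
and (b) gives $p \in \Pi(G)$.

\smallskip

{\bf Claim 2.} Some $H \in \G(E)$ is subseparable.

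\smallskip

Suppose not. For $\alpha < \omega_1$ we choose $G_\alpha \in \G(E)$, a point
$x_\alpha \in G_\alpha$ and a countable set $B_\alpha$ so that

\begin{enumerate}[(1)]
\item $G_\alpha$ is included in $T_\alpha = E \cap \bigcap_{\beta<\alpha}
G_\beta$ and misses $\overline{\bigcup_{\beta<\alpha} B_\beta}$;

\item $x_\alpha \in \overline{A_n \cap B_\alpha}$ for all $n \in I$.
\end{enumerate}

A set $G_\alpha$ as in (1) exists because $T_\alpha \in \G(E)$ is not
subseparable. By (c) there are $x_\alpha \in G_\alpha$ and a countable
$\pi$-network $\N \subset \G(G_\alpha)$ at $x_\alpha$. Since $I(N) = I$ for all
$N \in \N$, we can form $B_\alpha$ by picking a point of $A_n \cap N$ for each
$n \in I$ and $N \in \N$. This gives (2).

By compactness, some point $x$ lies in
$\overline{\{x_\beta : \alpha \le \beta < \omega_1\}} \subset G_\alpha$ for
every $\alpha < \omega_1$. As $x \in E$, we have $x \in A_n$ for some
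$n \in I$, and by (2) $x$ is in the closure of
$A_n \cap \bigcup_{\beta<\omega_1} B_\beta$. Countable tightness of $A_n$ puts
$x$ in $\overline{\bigcup_{\beta<\alpha} B_\beta}$ for some
$\alpha < \omega_1$. This contradicts (1) and proves the claim.

\smallskip

Now take $H$ from Claim 2 and any $n \in J$. Then $A_n \cap H \ne \emptyset$,
and its points are stable by Claim 1.
\end{proof}

Several ideas of this section come from \cite{JvM}. The proof of Lemma
\ref{lm:pi} adapts the argument about products in \cite[Theorem 5.2]{JvM} to
irreducible preimages. Making $I(G)$ constant corresponds to
\cite[Lemma 2.2]{JvM}, and Claim 2 is a trimmed version of
\cite[Theorem 2.5]{JvM}, whose free sequence argument goes back to
Arhangel'skii \cite[2.2.4]{A}. The use of tightness in Claim 1 appears, for
fixed $\omega$-bounded sets, in \cite[Lemma 2.3]{JvM}. What we add is its
application to all the sets $\Pi(G)$ at once.

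\section{Counting with homogeneity}

The next theorem makes no assumption on tightness.

\begin{theorem}\label{tm:count}
Let $X$ be a homogeneous compactum in which some subseparable $H \in \G(X)$
contains a stable point $p$. Then $|X| \le \cont$.
\end{theorem}

\begin{proof}
Let $H \subset \overline{S}$ with $S$ countable. Each member of $\G(H)$ is the
zero-set of a continuous real function on the separable compactum
$\overline{S}$, so $|\G(H)| \le \cont$.

For every $G \in \G(H)$ with $p \in G$, fix an indexed $\pi$-network
$\{N_i(G) : i < \omega\} \subset \G(G)$ at $p$. For every $x \in H$, fix an
autohomeomorphism $h_x$ of $X$ with $h_x(p) = x$, and put
$G_x = H \cap h_x^{-1}[H]$. Then $p \in G_x \in \G(H)$ and
$h_x[G_x] \subset H$, so we may assign to $x$ the code
$$\big(G_x,\ \langle h_x[N_i(G_x)] : i < \omega \rangle\big)
\in \G(H) \times \G(H)^\omega.$$

Distinct points $x, y \in H$ have distinct codes. Indeed, suppose that
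$G_x = G_y = G$, and let $U$ and $V$ be disjoint neighbourhoods of $x$ and $y$.
The neighbourhood $h_x^{-1}[U] \cap h_y^{-1}[V]$ of $p$ includes some $N_i(G)$.
Then $h_x[N_i(G)] \subset U$ and $h_y[N_i(G)] \subset V$ are non-empty and
disjoint, hence different. It follows that $|H| \le \cont^\omega = \cont$.

All points of $X$ have the same character $\kappa$. If $\kappa \le \omega$,
then $|X| \le \cont$ by (A), so let $\kappa > \omega$. As $X$ is compact and
$H$ is a $G_\delta$, every $x \in H$ satisfies
$\kappa = \psi(x,X) \le \chi(x,H) \cdot \omega$, and hence
$\chi(x,H) \ge \kappa$. Applying (A) to $X$ and (\v CP) to $H$, we get
$$|X| \le 2^\kappa \le |H| \le \cont.$$
\end{proof}

The coding is a local form of the usual proof that
$|X| \le d(X)^{\pi\chi(X)}$ for homogeneous Hausdorff spaces, an inequality of
de la Vega and Ridderbos (see \cite{R}) that descends from van Douwen
\cite{vD}. The last paragraph is the familiar proof of $|X| = 2^{\chi(X)}$ for
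infinite homogeneous compacta, with the lower bound taken inside $H$.

\begin{proof}[Proof of Theorem \ref{tm:main}]
By Theorem \ref{tm:stable} there are $H \in \G(X)$, a countable set $S$ with
$H \subset \overline{S}$, and a stable point $p \in H$. The set
$H^\omega \in \G(X^\omega)$ lies in the separable space
$(\overline{S})^\omega$ and contains $q = (p,p,\dots)$.

We check that $q$ is stable in $X^\omega$. Every neighbourhood of $q$ includes
$U^\omega$ for some neighbourhood $U$ of $p$. So if $q \in W \in \G(X^\omega)$,
there is $G \in \G(X)$ with $p \in G$ and $G^\omega \subset W$. For the same
reason, a countable $\pi$-network $\N \subset \G(G)$ at $p$ yields the
countable $\pi$-network $\{N^\omega : N \in \N\} \subset \G(W)$ at $q$. Theorem
\ref{tm:count} therefore gives $|X| \le |X^\omega| \le \cont$.

Finally, let $X$ be infinite and homogeneous. Then $X^\omega$ is homogeneous,
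so $|X| \le \cont$. Moreover $X$ has no isolated points, so $|X| \ge \cont$ by
(\v CP).
\end{proof}

For countable covers by dense CT subspaces, Carlson \cite{C1} showed that
$X^\omega$ may be replaced by an arbitrary power of $X$. Our argument needs
$H^\omega$ to be a $G_\delta$-set, so it leaves the following question.

\begin{problem}
Is $|X| \le \cont$ for every $\sigma$-CT compactum $X$ such that $X^\mu$ is
homogeneous for some uncountable cardinal $\mu$?
\end{problem}

\end{document}
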